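\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\a{\mathfrak a}
\def\rr{\mathbb R}
\def\cc{\mathbb C}
\def\E{\mathcal E}
\def\M{\mathcal M}
\def\H{\mathcal H}
\def\bA{\mathbf A}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\supp{\operatorname{supp}}
\def\conv{\operatorname{conv}}

\begin{document}

\title[Convolution Systems on Symmetric Spaces]{Solvability of Systems of Convolution Equations on Noncompact Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=G/K$ be a Riemannian symmetric space of the noncompact type, and let $\mu$ be an arbitrary matrix of $K$-invariant compactly supported distributions on $X$. We prove that convolution by $\mu$ has closed range on smooth functions if and only if convolution by the Abel transform of $\mu$ has closed range on the Euclidean space $\a$. We also prove that a complex of such operators is exact on $X$ if and only if it is exact on $\a$. As an application, we show that every linear system in the $\operatorname{rank}X$ fundamental mean value operators is solvable under its algebraic compatibility conditions.
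\end{abstract}

\maketitle

\section{Overdetermined Convolution Equations}

After their work on a single convolution equation, Ehrenpreis and Malgrange took up the following problem.

Let $\mu=(\mu_{ij})$ be an $s\times r$ matrix with entries in $\E'(\rr^n)$, and put
$$
c_\mu\colon \E(\rr^n)^r\to\E(\rr^n)^s,\qquad (c_\mu f)_i=\sum_j f_j*\mu_{ij}.
$$
For which $g$ can one solve $c_\mu f=g$?

It is necessary that $c_\nu g=0$ whenever $\nu*\mu=0$. For differential operators this is also sufficient, by a theorem of Ehrenpreis, Malgrange and Palamodov.

\begin{theorem}\label{T:EMP} (\cite{HoSCV}, \S7.6.)
Let $P$ be a matrix of polynomials. The system $P(\partial)f=g$, with $g$ smooth on $\rr^n$, has a smooth solution if and only if $Q(\partial)g=0$ for every row $Q$ of polynomials with $QP=0$.
\end{theorem}

For general distributions the answer depends on $\mu$. A single operator is onto exactly when the Fourier transform of $\mu$ is slowly decreasing \cite{Eh}. Systems are much more delicate. The pair of difference operators on $\rr$ with steps $1$ and $\theta$ fails to have closed range when $\theta$ is a Liouville number. In $\rr^2$ there are homogeneous systems with nonzero solutions but no exponential ones \cite{Gu}. Sufficient conditions for solvability were developed by Berenstein and Taylor \cite{BT} and by Struppa \cite{St}.

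On a symmetric space $X=G/K$ of the noncompact type, the case of one equation is understood. Helgason \cite{He73} proved that nonzero invariant differential operators are onto $\E(X)$. Christensen, Gonzalez and Kakehi \cite{CGK} extended this to convolution operators with slowly decreasing spherical transform, and Gonzalez, Wang and Kakehi \cite{GWK} proved the converse. Thus $c_\mu$ is onto $\E(X)$ exactly when convolution by the Abel transform $\mathcal A\mu$ is onto $\E(\a)$. The work on systems that we know of concerns differential operators. The analogue of Theorem \ref{T:EMP} was announced by Oshima, Saburi and Wakayama \cite{OSW}. Olbrich and Palmirotta \cite{OP} conjectured a version for vector bundles and proved it for the hyperbolic plane. Their approach requires estimates that are uniform in the $K$-type, and they point out that higher rank calls for new ideas.

In this paper we show that the Abel transform reduces the solvability problem on $X$ to the Euclidean one for \emph{every} system of convolution equations (Theorem \ref{T:main}). There is no hypothesis on the kernels, on the number of equations, or on the rank. We then prove an analogue of Theorem \ref{T:EMP} in which the partial derivatives are replaced by mean value operators on $X$ (Theorem \ref{T:mean}).

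For one equation, the quotient of two Fourier transforms is unique, so it inherits the Weyl group symmetry that characterizes Fourier transforms on $X$. For a system the quotient is not unique and must be symmetrized by intertwining operators. These have poles, and their norms grow with the $K$-type. Gimperlein, Kr\"otz, Kuit and Schlichtkrull \cite{GKKS} cancelled the poles by entire functions depending on the $K$-type, in order to interpolate at one fixed spectral parameter. We borrow that idea. To treat all spectral parameters at once, we build a partition of unity out of such functions and use it to descend to Levi subgroups, one simple root at a time.

\section{Notation and Preliminaries}

We use the notation of \cite{GASS} and \cite{GWK}. The group $G$ is connected and semisimple, with finite center and no compact factors. It has Iwasawa decomposition $KAN$, Weyl group $W$ and simple roots $\Delta$, and $\ell=\dim\a$. We put $B=K/M$ and $o=eK$. The spherical functions are $\varphi_\lambda(x)=\int_Be^{(i\lambda+\rho)A(x,b)}db$. The letter $C$ denotes constants that may change from line to line.

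\subsection{Paley-Wiener Spaces}
Put $p(\lambda)=|\Im\lambda|+\log(2+|\lambda|)$. This function is plurisubharmonic, Lipschitz and subadditive. Since $e^p\ge2$, constant factors can be absorbed into powers of $e^p$. For an entire function $\psi$ on $\a^*_\cc$ with values in a Hilbert space, let
$$
\|\psi\|_N^2=\int_{\a^*_\cc}|\psi(\lambda)|^2e^{-2Np(\lambda)}\,d\lambda .
$$
Then $|\psi|\le C_N\|\psi\|_Ne^{Np}$. Conversely, $|\psi|\le e^{Np}$ implies $\|\psi\|_{N+\ell+1}\le C$.

Let $\bA$ be the algebra of scalar entire functions with $\|\psi\|_N<\infty$ for some $N$. The Fourier transform $S\mapsto S^*$ identifies $\E'(\a)$ with $\bA$. A set is bounded in $\E'(\a)$ exactly when its transform is bounded in one of the norms $\|\cdot\|_N$.

We will use the closed range theorem in the following form.

\begin{lemma}\label{L:closed}
A continuous linear map $T\colon U\to V$ of Fr\'echet spaces has closed range if and only if, for each bounded set $\mathcal B\subset U'$, there is a bounded set $\mathcal B'\subset V'$ with $\mathcal B\cap{}^tT(V')\subset{}^tT(\mathcal B')$.
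\end{lemma}

Indeed, if the range is closed, then $T$ is open onto it, and the Hahn-Banach Theorem gives $\mathcal B'$. Conversely, the condition makes ${}^tT(V')$ weak* closed by the Krein-\v Smulian Theorem, so that $T$ has closed range (\cite{Sch}, Ch.~IV, 6.4 and 7.7).

\subsection{The Fourier Transform on $X$}
For $v\in\E'(X)$ we regard
$$
\widetilde v(\lambda)=\int_Xe^{(-i\lambda+\rho)A(x,\cdot)}\,dv(x)
$$
as an entire function with values in $L^2(B)$. If $\mu\in\E'_K(X)$, that is, if $\mu$ is also $K$-invariant, then $\widetilde\mu$ is scalar and $(v*\mu)^\sim=\widetilde\mu\,\widetilde v$. The Abel transform is defined by $(\mathcal A\mu)^*=\widetilde\mu$. The map $\mu\mapsto\widetilde\mu$ is an isomorphism of $\E'_K(X)$ onto $\bA^W$ that preserves bounded sets in both directions.

Let $\mathcal P_\lambda\psi(x)=\int_Be^{(i\lambda+\rho)A(x,b)}\psi(b)\,db$ be the Poisson transform. The Paley-Wiener Theorem (\cite{GASS}, Ch.~III, Corollary 5.9) says the following. A smooth function $\psi(\lambda,b)$, entire in $\lambda$, is the transform of a distribution supported in the closed ball of radius $R$ about $o$ if and only if
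\begin{itemize}
\item $|\psi(\lambda,b)|\le C(1+|\lambda|)^Ne^{R|\Im\lambda|}$ for some $C$ and $N$, and
\item $\mathcal P_\lambda\psi(\lambda)$ is $W$-invariant in $\lambda$.
\end{itemize}
The Plancherel formula bounds the Sobolev norms of $v$:
\begin{equation}\label{E:planch}
\|v\|^2_{(-\sigma)}\le C_\sigma\int_{\a^*}(1+|\lambda|)^{-2\sigma+\dim X}\,|\widetilde v(\lambda)|^2\,d\lambda .
\end{equation}

\subsection{Intertwining Operators}
For $I\subset\Delta$, let $W_I$ be the group generated by the reflections in $I$. Let $\Sigma_I^+$ be the set of indivisible positive roots in the span of $I$, and let $\lambda^I$ be the orthogonal projection of $\lambda$ on the complex span of $I$. The root spaces of the roots in this span generate a semisimple subgroup $G_I$. Put $K_I=K\cap G_I$ and $X_I=G_I/K_I$. The boundary of $X_I$ is $B_I=K_I/(K_I\cap M)\subset B$. For $\psi\in L^2(B)$ and $k\in K$, write $\psi^k(b)=\psi(kb)$ for $b\in B_I$. Then $|\psi|^2=\int_K|\psi^k|^2\,dk$.

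Let $\Omega_I\ge0$ be the Casimir operator of $K_I$, formed with the Killing form of $G$ and acting from the right on functions on $K/M$. If $I'\subset I$, then $\Omega_{I'}$ commutes with $\Omega_I$, and $\Omega_{I'}\le\Omega_I$. For an integer $m\geq1$, let $\H_m\subset L^2(B)$ be the finite-dimensional space on which $\Omega_\Delta<m^2$.

For generic $\lambda$, the transform $\mathcal P_\lambda$ is injective on $\H_m$, and the relation
$$
\mathcal P_{w\lambda}J_w(\lambda)=\mathcal P_\lambda\qquad(w\in W)
$$
defines the normalized intertwining operator $J_w(\lambda)$ on $\H_m$. We need three standard facts about it (\cite{Ko}; \cite{GASS}, Ch.~III, \S11; see also \cite{GKKS}). Put $\lambda_\alpha=\langle\lambda,\alpha\rangle/\langle\alpha,\alpha\rangle$.
\begin{enumerate}[(i)]
\item $J_w$ is rational in $\lambda$, and $J_{w'w}(\lambda)=J_{w'}(w\lambda)J_w(\lambda)$.
\item If $w\in W_I$, then $J_w(\lambda)$ acts on each $\psi^k$ as the operator $J_w(\lambda^I)$ of $X_I$. In particular it commutes with $\Omega_I$.
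\item Let $X$ have rank one, with simple root $\alpha$. On a $K$-type with Casimir eigenvalue less than $n^2$, where $n\ge1$, the operator $J_{s_\alpha}(\lambda)$ is a scalar $\prod_j(c_j+i\lambda_\alpha)/(c_j-i\lambda_\alpha)$. The numbers $2c_j$ are positive integers, each occurs at most twice, and $2c_j\le C_0n$ for an integer $C_0$ depending only on $X$.
\end{enumerate}

Fix $C_0$ valid for all the spaces $X_{\{\alpha\}}$, and put
$$
q_n(z)=\prod_{j=1}^{C_0n}(z+ij/2)^2,\qquad q_n^*(z)=\max(|q_n(z)|,|q_n(-z)|).
$$
Applying (i)--(iii) to a reduced expression of $w\in W_I$, we obtain
\begin{equation}\label{E:Jbound}
\|J_w(\lambda)\|\le\prod_{\alpha\in\Sigma^+_I,\ w\alpha<0}\frac{q_n^*(\lambda_\alpha)}{|q_n(\lambda_\alpha)|}
\qquad\text{on the subspace where }\Omega_I<n^2 .
\end{equation}

By (i), the formula
$$
(w\circ\psi)(\lambda)=J_w(w^{-1}\lambda)\,\psi(w^{-1}\lambda)
$$
defines an action of $W$ on meromorphic functions with values in $\H_m$. It commutes with multiplication by $\bA^W$. Put
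$$
\M_I(m)=\{\psi\in\bA\otimes\H_m: w\circ\psi=\psi\text{ for all }w\in W_I\}.
$$

Let $f\mapsto f^m$ be the projection, in $\E(X)$ or $\E'(X)$, onto the sum of the $K$-types with Casimir eigenvalue less than $m^2$. It commutes with right convolutions, and $f^m\to f$. Denote its range in $\E(X)$ by $\E^m(X)$. The Paley-Wiener Theorem identifies the dual of $\E^m(X)$ with $\M_\Delta(m)$. Together with \eqref{E:planch}, it shows that for each $N$,
\begin{equation}\label{E:bounded}
\bigcup_m\{v:\widetilde v\in\M_\Delta(m),\ \|\widetilde v\|_N\le1\}\quad\text{is bounded in }\E'(X).
\end{equation}

\section{Systems of Convolution Operators on Noncompact Symmetric Spaces}

Let $\mu$ be an $s\times r$ matrix with entries in $\E'_K(X)$. It defines operators
$$
c_\mu\colon\E(X)^r\to\E(X)^s,\qquad c_{\mathcal A\mu}\colon\E(\a)^r\to\E(\a)^s .
$$
Requiring $K$-invariance costs nothing, since averaging a kernel over $K$ does not change its right convolution operator. On the Fourier side, the adjoints of both operators are multiplication by the $r\times s$ matrix
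$$
F(\lambda)={}^t\widetilde\mu(-\lambda),
$$
whose entries lie in $\bA^W$. Our main result is the following.

\begin{theorem}\label{T:main}
Let $\mu$ be any $s\times r$ matrix over $\E'_K(X)$. The following conditions are equivalent.
\begin{enumerate}[(a)]
\item $c_\mu\colon\E(X)^r\to\E(X)^s$ has closed range.
\item $c_{\mathcal A\mu}\colon\E(\a)^r\to\E(\a)^s$ has closed range.
\item For each $N$ there are $N'$ and $C$ such that every $\psi\in F\bA^s$ can be written as $\psi=F\phi$ with $\phi\in\bA^s$ and $\|\phi\|_{N'}\le C\|\psi\|_N$.
\end{enumerate}
Moreover, let $\nu$ be a $t\times s$ matrix over $\E'_K(X)$ with $\nu*\mu=0$. Then the sequence
$$
\E(X)^r\xrightarrow{\ c_\mu\ }\E(X)^s\xrightarrow{\ c_\nu\ }\E(X)^t
$$
is exact if and only if the sequence
$$
\E(\a)^r\xrightarrow{\ c_{\mathcal A\mu}\ }\E(\a)^s\xrightarrow{\ c_{\mathcal A\nu}\ }\E(\a)^t
$$
is exact.
\end{theorem}

For $r=s=1$ and $\mu\ne0$, condition (c) is equivalent to slow decrease, and we recover the surjectivity theorem of \cite{CGK} and \cite{GWK}. In general, every Euclidean solvability criterion, such as those of \cite{BT} and \cite{St}, becomes a criterion on $X$. Since $S(\a)$ is free over $S(\a)^W$, Theorem \ref{T:EMP} also yields the statement announced in \cite{OSW}: a matrix of invariant differential operators on $X$ is solvable in $\E(X)$ under its compatibility conditions.

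We begin with the part of the proof that involves only finitely many $K$-types. Regard $\E(\a)$ as an $\E'_K(X)$-module by means of $\mathcal A$. Call a module $U$ a \emph{retract} of $V$ if there are continuous module maps $U\to V\to U$ whose composition is the identity. Closed range and exactness both pass from $V$ to $U$.

\begin{lemma}\label{L:retract}
$\E(\a)$ is a retract of a finite power of $\E(X)$. Each $\E^m(X)$ is a retract of a finite power of $\E(\a)$.
\end{lemma}

\begin{proof}
These spaces are reflexive and have bornological duals. So it suffices to construct $\bA^W$-linear maps between the duals that preserve bounded sets.

Let $p_1,\dots,p_\ell$ be basic $W$-invariant polynomials. Write
$$
p_j(\lambda)-p_j(\lambda')=\sum_kh_{jk}(\lambda,\lambda')(\lambda_k-\lambda'_k),\qquad
\det(h_{jk})=\sum_i a_i(\lambda)b_i(\lambda'),
$$
with polynomials $h_{jk}$, $a_i$, $b_i$. For $\lambda'=w\lambda$ with $w\neq e$, the determinant vanishes. For $\lambda'=\lambda$ it is the Jacobian $D(\lambda)$, a nonzero multiple of the product of the indivisible positive roots. Hence every $\psi\in\bA$ satisfies the classical identity
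$$
\psi=\sum_ia_i\psi_i,\qquad \psi_i(\lambda)=D(\lambda)^{-1}\sum_{w}\det(w)\,(b_i\psi)(w\lambda).
$$
The maps $\psi\mapsto\psi_i$ are bounded and $\bA^W$-linear from $\bA$ to $\bA^W$. Thus $\E(\a)$ is a retract of a power of $\E_K(X)$, which is a retract of $\E(X)$.

Next put $q(\lambda)=\prod_{\alpha\in\Sigma_\Delta^+}q_m(\lambda_\alpha)$. This polynomial does not vanish when $\Im\lambda$ is dominant, so its $W$-translates have no common zero. By the Nullstellensatz and averaging, there is a polynomial $h$ with $\sum_w(qh)(w\lambda)=1$. By \eqref{E:Jbound}, each $qJ_w$ is a polynomial. So $\phi\mapsto\sum_ww\circ(q\phi)$ is a bounded map from $\bA\otimes\H_m$ to $\M_\Delta(m)$. It is a left inverse of $\psi\mapsto h\psi$.
\end{proof}

The bounds obtained in this way grow far too quickly with $m$. The heart of the paper is the following uniform statement, which we prove in Section \ref{S:division}.

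\begin{proposition}\label{P:division}
Assume condition (c) of Theorem \ref{T:main}, and let $I\subset\Delta$. For each $N$ there are $N'$ and $C$, independent of $m$, such that every $\psi\in F\M_I(m)^s$ can be written as $\psi=F\phi$ with $\phi\in\M_I(m)^s$ and $\|\phi\|_{N'}\le C\|\psi\|_N$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:main}]
Conditions (b) and (c) are equivalent by Lemma \ref{L:closed}. By Lemma \ref{L:retract}, (a) implies (b), and exactness on $X$ implies exactness on $\a$.

Assume (c). Let $\mathcal B\subset\E'(X)^r$ be bounded, so that $\|\widetilde u\|_N\le C$ on $\mathcal B$ for some $N$. Suppose that $u\in\mathcal B$ lies in the range of ${}^tc_\mu$. Then $(u^m)^\sim$ belongs to $F\M_\Delta(m)^s$ and satisfies the same bound. By Proposition \ref{P:division} and \eqref{E:bounded}, we have $u^m={}^tc_\mu v_m$, where $v_m$ lies in a weak* compact set $\mathcal B'$ depending only on $\mathcal B$. Any cluster point $v\in\mathcal B'$ of $(v_m)$ satisfies ${}^tc_\mu v=u$. Lemma \ref{L:closed} now gives (a).

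Finally, suppose that the sequence on $\a$ is exact. Then (b) holds, and hence so does (a). If $c_\nu g=0$, then each $g^m$ lies in the range of $c_\mu$ by Lemma \ref{L:retract}. Therefore $g=\lim g^m$ lies in the range as well.
\end{proof}

\section{A Partition of Unity by Entire Functions}

In this section we construct multipliers that cancel the growth in \eqref{E:Jbound}, with constants polynomial in $n$. Some exponential loss is allowed, but only at the rate $e^{\epsilon n}$, and only in the region $|\Re\lambda^I|\le\epsilon n$.

Let $\mathsf H$ be the Hilbert space of square summable sequences, with the bilinear pairing $x\cdot y=\sum x_ky_k$. We use two results from $L^2$ theory.

\emph{Extension} (\cite{Oh}). Let $\Phi$ be subharmonic on $\cc$, and let $z_0\in\cc$. There is an entire $f$ with $f(z_0)=1$ and
$$
\int|f|^2e^{-\Phi}(1+|z-z_0|^2)^{-2}\le Ce^{-\Phi(z_0)},
$$
where $C$ is an absolute constant.

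\emph{Division} (\cite{Sk}, Th\'eor\`eme 1). Let $\Phi$ be plurisubharmonic on $\cc^d$, and let $g\colon\cc^d\to\mathsf H$ be entire. If the right side below is finite, there is an entire $h\colon\cc^d\to\mathsf H$ with $g\cdot h=1$ and
$$
\int|h|^2|g|^{-4d}e^{-\Phi}\le2\int|g|^{-4d-2}e^{-\Phi}.
$$
The constant does not depend on the number of components of $g$, so the case of sequences follows from the finite case by a normal family argument.

We first work in one variable $z=x+iy$. Fix $0<\kappa<1$, and let $\mathcal S=\{z:\max(x,y)\ge\kappa|z|\}$.

\begin{lemma}\label{L:onevar}
There is a constant $C_1$ with the following property. For each $0<\delta<1$ there is a constant $C$ such that for each $n\ge1$, with $a=\delta n$, some entire $\mathbf e\colon\cc\to\mathsf H$ satisfies
\begin{align}
q_n^*\,|\mathbf e|&\le(ne^p)^C&&\text{on }\cc,\label{E:up}\\
|q_n\mathbf e|&\ge(ne^p)^{-C}\exp\big(-C_1a\,\mathbf 1_{\{|z|\le C_1a\}}\big)&&\text{on }\mathcal S.\label{E:low}
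\end{align}
\end{lemma}

\begin{proof}
We have $q_n^*(z)=\prod_j\big(x^2+(|y|+j/2)^2\big)$. So $\log q_n^*$ is harmonic off the real axis. Its derivative in $y$ at $y=0+$ is
\begin{equation}\label{E:tau}
\tau(x)=\sum_{j=1}^{C_0n}\frac{j}{x^2+j^2/4}\le C_\delta+4\log_+\frac a{|x|},
\end{equation}
as one sees by splitting the sum at $j=2|x|$.

Fix a function $\rr\to[-1,0]$ that is supported in $[-1,1]$, is smooth away from $0$, and equals $|x|-1$ near $0$. Let $V_0$ be its Poisson integral in the upper half-plane. Near $0$, the function $V_0$ differs from $-\frac2\pi\Im(z\log(z/i))$ by a function that is smooth up to the boundary. Hence
$$
\partial_yV_0(x,0+)\ge\tfrac2\pi\log_+(1/|x|)-C\qquad(x\ne0).
$$
Put $V(z)=2\pi a\,V_0(x/a,|y|/a)$. Then $-2\pi a\le V\le0$ everywhere. The Poisson formula also gives $V\ge-4|y|$ for $|z|\ge2a$.

Now let
$$
U=-\log q_n^*+V+R|y| .
$$
This function is continuous, even in $y$, and harmonic off the real axis. By \eqref{E:tau} we can choose $R$, depending only on $\delta$, so that $\partial_yU(x,0+)\ge0$ for $x\neq0$. Then $U$ is subharmonic on $\cc$.

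Let $\mathbf e=(e_k)$ be an orthonormal basis of the Hilbert space of entire functions with $\int|f|^2e^{-2U}(1+|z|^2)^{-2}<\infty$. Then $|\mathbf e(z)|$ is the norm of evaluation at $z$. We have $U\le-\log q_n^*+R|y|$, and $\log q_n^*$ has Lipschitz constant $O(n)$. The mean value inequality on discs of radius $1/n$ therefore gives \eqref{E:up}. The extension theorem gives $|\mathbf e|\ge c\,(1+|z|^2)^{-1}e^U$, and so
$$
q_n^*\,|\mathbf e|\ge c\,(1+|z|^2)^{-1}e^{V}.
$$

It remains to compare $|q_n|$ with $q_n^*$ on $\mathcal S$. They are equal for $y\ge0$. If $z\in\mathcal S$ and $y<0$, then $x\ge\kappa|z|$, and
$$
\log\frac{q_n^*(z)}{|q_n(z)|}\le\sum_j\frac{2j|y|}{x^2+(j/2-|y|)^2}\le C_\kappa|y|\,\tau(x)\le C|y|+4C_\kappa|y|\log_+\frac ax .
$$
The last term vanishes for $|z|\ge a/\kappa$. It is always at most $4C_\kappa a/\kappa$. This proves \eqref{E:low}, with $C_1$ independent of $\delta$.
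\end{proof}

Now fix a nonempty $I\subset\Delta$. For $\gamma\in I$, put
$$
I_\gamma=I\setminus\{\gamma\},\qquad \Psi_\gamma=\Sigma^+_I\setminus\Sigma^+_{I_\gamma}.
$$
The group $W_{I_\gamma}$ permutes $\Psi_\gamma$. Let $W^\gamma$ be the set of shortest representatives of $W_I/W_{I_\gamma}$. If $w\in W^\gamma$, the roots that occur in \eqref{E:Jbound} all belong to $\Psi_\gamma$.

\begin{proposition}\label{P:partition}
For each $\epsilon>0$ there is a constant $C$ with the following property. For each $n\ge1$ there are $W_{I_\gamma}$-invariant entire functions $\omega_\gamma,h_\gamma\colon\a^*_\cc\to\mathsf H$, for $\gamma\in I$, such that:
\begin{enumerate}[(a)]
\item $\sum_{\gamma\in I}\sum_{w\in W^\gamma}(\omega_\gamma\cdot h_\gamma)(w^{-1}\lambda)=1$.
\item For $w\in W^\gamma$, we have $|\omega_\gamma(\lambda)|\,\|J_w(\lambda)\|\le(ne^{p(\lambda)})^C$, the norm being taken on the subspace where $\Omega_I<n^2$.
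\item $|h_\gamma|\le(ne^p)^Ce^{\epsilon n}$ everywhere, and $|h_\gamma|\le(ne^p)^C$ where $|\Re\lambda^I|\ge\epsilon n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Our functions will depend only on $\lambda^I$. So we let $\lambda=\xi+i\eta$ vary in the complex span of $I$, which has dimension $d=|I|$. In this proof $c$, $\kappa$ and the numbered constants depend only on $G$.

We claim that for each $\lambda$ there are $w\in W_I$ and $\gamma\in I$ such that
\begin{equation}\label{E:sector}
(w\lambda)_\alpha\in\mathcal S\quad\text{and}\quad|(w\lambda)_\alpha|\ge c|\lambda|\qquad\text{for all }\alpha\in\Psi_\gamma,
\end{equation}
provided that $\kappa$ is small enough. To see this, let $\zeta$ be the longer of $\xi$ and $\eta$. Choose $w$ so that $w\zeta$ is dominant for $I$, and choose $\gamma$ to maximize $\langle w\zeta,\gamma\rangle$. Then $\langle w\zeta,\alpha\rangle\ge\langle w\zeta,\gamma\rangle\ge c'|\lambda|$ for all $\alpha\in\Psi_\gamma$, which gives the claim.

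Let $\delta>0$ be small, to be fixed below, and let $a=\delta n$. Take $\mathbf e$ from Lemma \ref{L:onevar}. Define $\omega_\gamma(\lambda)$ to be the symmetrization of the tensor
$$
\bigotimes_{\alpha\in\Psi_\gamma}(q_n\mathbf e)(\lambda_\alpha),
$$
and identify the tensor power of $\mathsf H$ with $\mathsf H$. Then $\omega_\gamma$ is $W_{I_\gamma}$-invariant.

The norm of a symmetrized product of $k$ vectors lies between $c_k>0$ times the product of their norms and that product. This follows by compactness, because the vectors span a space of dimension at most $k$ and a symmetric algebra has no zero divisors. Hence (b) follows from \eqref{E:Jbound} and \eqref{E:up}.

Let $g(\lambda)=(\omega_\gamma(w\lambda))_{\gamma\in I,\,w\in W_I}$. By \eqref{E:up}, \eqref{E:low} and \eqref{E:sector},
$$
(ne^p)^{-C}\exp\big(-C_2a\,\mathbf 1_{\{|\lambda|\le C_2a\}}\big)\le|g|\le(ne^p)^C .
$$
Put $b=2C_2a$ and
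$$
\theta(\lambda)=\big|\Im\sqrt{\langle\lambda,\lambda\rangle-b^2}\,\big| .
$$
This function is plurisubharmonic, because $|\Im\sqrt z|$ is subharmonic. It satisfies
$$
\theta\ge b/2\quad\text{for }|\lambda|\le b/2,\qquad\qquad \theta\le2|\eta|+3b\,\mathbf 1_{\{|\xi|\le2b\}}\quad\text{everywhere}.
$$
The first inequality holds because the radicand has real part at most $-3b^2/4$. The second is clear when $|\xi|\le2b$. When $|\xi|>2b$, write the square root as $x+iy$ and put $\beta^2=|\xi|^2-b^2$. Then $x^2-y^2=\beta^2-|\eta|^2$ and $|xy|\le2\beta|\eta|$, which together exclude $|y|>2|\eta|$.

Take $\Phi=(4d+2)\theta+C'(p+\log n)$, with $C'$ so large that $\int|g|^{-4d-2}e^{-\Phi}\le1$ for all $n$. The division theorem gives an entire $h$ with $g\cdot h=1$. By the mean value inequality on unit balls,
$$
|h|\le(ne^p)^C\exp\big(C_3a\,\mathbf 1_{\{|\xi|\le2b+1\}}\big).
$$
Choose $\delta$ so that $C_3a\le\epsilon n$ and $2b\le\epsilon n/2$. Then $h$ satisfies the bounds in (c). (If $2b+1\ge\epsilon n$, then $\epsilon n\le2$, and the exponential factor is bounded.)

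Write $h=(h_{\gamma,w})$ and average the identity $g\cdot h=1$ over $W_I$. This gives
$$
\sum_\gamma\sum_{w\in W_I}(\omega_\gamma\cdot h'_\gamma)(w\lambda)=1,\qquad
h'_\gamma(\lambda)=\frac1{|W_I|}\sum_{w\in W_I}h_{\gamma,w}(w^{-1}\lambda).
$$
Finally, put $h_\gamma(\lambda)=\sum_{w\in W_{I_\gamma}}h'_\gamma(w\lambda)$. Then (a) holds, and the bounds in (c) are preserved.
\end{proof}

\section{Division with Uniform Bounds}\label{S:division}

We now prove Proposition \ref{P:division}. For a fixed nonempty $I$, let $E_n$ be the orthogonal projection of $\H_m$ onto the subspace where $(n-1)^2\le\Omega_I<n^2$. The $E_n$ sum to the identity and commute with $J_w$ for $w\in W_I$.

The next lemma shows that Fourier transforms are exponentially small in just the region where the functions $h_\gamma$ may be large.

\begin{lemma}\label{L:decay}
For each $N$ there are $\epsilon>0$ and $C$, independent of $m$ and $n$, such that every $\psi\in\M_I(m)$ with $E_n\psi=\psi$ satisfies
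\begin{equation}\label{E:decay}
|\psi(\lambda)|\le\|\psi\|_N\,e^{Cp(\lambda)-\epsilon n}\qquad\text{for }|\Re\lambda^I|\le\epsilon n .
\end{equation}
Consequently, for each $k$ there are $N''$ and $C$, independent of $m$ and $n$, such that
\begin{equation}\label{E:gain}
\|\psi\|_{N''}\le Cn^{-k}\|\psi\|_N .
\end{equation}
\end{lemma}

\begin{proof}
Write $\lambda=\lambda'+\lambda''$ with $\lambda'=\lambda^I$, and fix $\lambda''$. For each $k\in K$, the function $\lambda'\mapsto\psi(\lambda'+\lambda'')^k$ satisfies the hypotheses of the Paley-Wiener Theorem on $X_I$, by fact (ii) of Section 2.3. It is therefore the transform of a distribution $v_k$ on $X_I$, supported in the ball of radius $N$. By \eqref{E:planch}, there is an integer $\sigma$ depending only on $N$ such that
$$
\int_K\|v_k\|^2_{(-\sigma)}\,dk\le C\|\psi\|_N^2\,e^{2Np(\lambda'')}.
$$

Let $e_{\lambda'}(x)\in L^2(B_I)$ be the kernel of the Fourier transform on $X_I$. The function $A(x,b)$ is real analytic. So for $x$ in the ball of radius $N+1$, the derivatives $D_xe_{\lambda'}(x)$ of order at most $\sigma$ extend holomorphically to a fixed complex neighborhood of $B_I$. They are bounded there by $Ce^{C|\lambda'|}$. For $n\ge2$ and $j\ge1$, Cauchy's inequalities give
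$$
|E_nD_xe_{\lambda'}(x)|\le(n-1)^{-2j}\,|\Omega_I^jD_xe_{\lambda'}(x)|\le C\,(Cj/n)^{2j}e^{C|\lambda'|}.
$$
Taking $j$ to be a small multiple of $n$, we obtain the bound $Ce^{C|\lambda'|-cn}$ with $c>0$. After enlarging $C$, this holds for all $n\ge1$.

Now $\psi(\lambda)^k=v_k(E_ne_{\lambda'})$. Integrating over $k$, we conclude that
$$
|\psi(\lambda)|\le C\|\psi\|_N\,e^{Np(\lambda'')+C|\lambda'|-cn}.
$$
Since $|\lambda'|\le|\Re\lambda'|+p(\lambda)$, this gives \eqref{E:decay} for small $\epsilon$. In the complementary region we have $n\le\epsilon^{-1}e^{p(\lambda)}$, and \eqref{E:gain} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:division}]
We use induction on $|I|$. If $I$ is empty, then $\M_I(m)=\bA\otimes\H_m$. In this case we apply condition (c) to each coordinate in an orthonormal basis of $\H_m$, and add the squares of the resulting inequalities.

Let $I$ be nonempty, and assume the proposition for each $I_\gamma$. Below, all constants and all indices $N_i$ depend only on $G$, $F$ and $N$. Let $\psi=F\phi^0$ with $\phi^0\in\M_I(m)^s$ and $\|\psi\|_N\le1$.

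Take $\epsilon$ from Lemma \ref{L:decay}. Fix $n$, put $\psi_n=E_n\psi$, and let $\omega_\gamma=(\omega_{\gamma,k})_k$ and $h_\gamma=(h_{\gamma,k})_k$ be given by Proposition \ref{P:partition}. By \eqref{E:decay} and part (c) of that proposition, $|h_\gamma|\,|\psi_n|\le(ne^p)^C$ everywhere. Hence
$$
\sum_k\|h_{\gamma,k}\psi_n\|_{N_1}^2\le Cn^C .
$$

Each $h_{\gamma,k}$ is a $W_{I_\gamma}$-invariant element of $\bA$. Therefore
$$
h_{\gamma,k}\psi_n=F\,(h_{\gamma,k}E_n\phi^0)\in F\M_{I_\gamma}(m)^s .
$$
By the induction hypothesis, there are $\phi_{\gamma,k}\in\M_{I_\gamma}(m)^s$ with
$$
F\phi_{\gamma,k}=h_{\gamma,k}\psi_n,\qquad\sum_k\|\phi_{\gamma,k}\|^2_{N_2}\le Cn^C .
$$
We may replace $\phi_{\gamma,k}$ by $E_n\phi_{\gamma,k}$. Now put
$$
\Phi_\gamma=\sum_k\omega_{\gamma,k}\,\phi_{\gamma,k},\qquad
\phi_n=\sum_{\gamma\in I}\sum_{w\in W^\gamma}w\circ\Phi_\gamma .
$$

By the Cauchy-Schwarz inequality, $\Phi_\gamma$ is entire and $|\Phi_\gamma|\le|\omega_\gamma|\,(ne^p)^C$. It is fixed by $W_{I_\gamma}$, so $\phi_n$ is fixed by $W_I$. By part (b) of Proposition \ref{P:partition}, the meromorphic function $\phi_n$ is bounded by $(ne^p)^C$, and so it is entire. Thus
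$$
\phi_n\in\M_I(m)^s,\qquad E_n\phi_n=\phi_n,\qquad\|\phi_n\|_{N_3}\le Cn^{C}.
$$
Since $F$ is $W$-invariant and $\psi_n$ is fixed by $W_I$, part (a) of Proposition \ref{P:partition} gives
$$
F\phi_n=\sum_{\gamma}\sum_{w\in W^\gamma}w\circ\big((\omega_\gamma\cdot h_\gamma)\,\psi_n\big)=\psi_n .
$$

Finally we apply \eqref{E:gain}, this time to $\phi_n$ and with $N_3$ in place of $N$. It gives $\|\phi_n\|_{N_4}\le Cn^{-2}$. So $\phi=\sum_n\phi_n$ satisfies $F\phi=\psi$ and $\|\phi\|_{N_4}\le C$. This proves Proposition \ref{P:division}, and with it Theorem \ref{T:main}.
\end{proof}

\section{Systems of Mean Value Equations}

For $y\in X$, the mean value operator
$$
M^yf(g\cdot o)=\int_Kf(gk\cdot y)\,dk
$$
is convolution by the $K$-invariant measure with spherical transform $\lambda\mapsto\varphi_\lambda(y)$. It was shown in \cite{CGK} that $M^y$ is onto $\E(X)$ if $G$ is complex, if $X$ has rank one, or if $y$ lies in a suitable subchamber. Here we consider several of these operators at once.

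Write $\Delta=\{\alpha_1,\dots,\alpha_\ell\}$. Choose any $Y_j\in\a$ on the $j$th edge of the positive chamber, so that $\alpha_j(Y_j)>0$ and $\alpha_i(Y_j)=0$ for $i\ne j$. Put $M_j=M^{\exp Y_j\cdot o}$. We call $M_1,\dots,M_\ell$ \emph{fundamental} mean value operators. In rank one, $M_1$ is the mean over spheres of a given radius. For $SL(n,\rr)/SO(n)$, the $M_j$ are means over embedded Grassmannians, and are the real counterparts of the usual generators of a Hecke algebra.

Let $\mathcal R=\cc[z_1,\dots,z_\ell]$.

\begin{theorem}\label{T:mean}
Let $P$ be any $s\times r$ matrix over $\mathcal R$, and let $g\in\E(X)^s$. The system
$$
P(M_1,\dots,M_\ell)f=g
$$
has a solution $f\in\E(X)^r$ if and only if $Q(M_1,\dots,M_\ell)g=0$ for every row $Q\in\mathcal R^s$ with $QP=0$.
\end{theorem}

No arithmetic condition on the radii $|Y_j|$ is needed. The simplest overdetermined case is the following.

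\begin{corollary}
Let $\zeta_1,\dots,\zeta_\ell\in\cc$ and $g_1,\dots,g_\ell\in\E(X)$. There is an $f\in\E(X)$ with $(M_j-\zeta_j)f=g_j$ for all $j$ if and only if $(M_i-\zeta_i)g_j=(M_j-\zeta_j)g_i$ for all $i$ and $j$.
\end{corollary}

Let $\nu_j\in\E'(\a)$ be defined by $\nu_j^*(\lambda)=\varphi_\lambda(\exp Y_j\cdot o)$. Make $\E(\a)$ an $\mathcal R$-module by $z_ju=u*\nu_j$. We will show that this module is injective. The proof uses fundamental solutions supported in cones. These are not $W$-invariant and do not come from $X$, so Theorem \ref{T:main} is essential for the return to $X$.

Put
\begin{align*}
\Gamma_j&=\{\eta\in\a^*:\langle\eta,\alpha\rangle>0\text{ for all roots }\alpha\text{ with }\alpha(Y_j)>0\},\\
\Gamma_j^*&=\{x\in\a:\eta(x)\ge0\text{ for all }\eta\in\Gamma_j\}.
\end{align*}

\begin{lemma}\label{L:hyp}
We have $\supp\nu_j\subset-\conv(WY_j)$. Moreover, there is a $T_j\in\mathcal D'(\a)$ with $T_j*\nu_j=\delta_0$ and $\supp T_j\subset Y_j+\Gamma_j^*$.
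\end{lemma}

\begin{proof}
We drop the index $j$. Let $\mathcal O=\operatorname{Ad}(K)Y$, and let $\pi\colon\mathcal O\to\a$ be the orthogonal projection. By Kostant's convexity theorem its image is $\conv(WY)$. We use two theorems of Duistermaat.

First, an analytic change of variables in $K$ turns the Iwasawa projection of $\exp(Y)k$ into $\pi(\operatorname{Ad}(k^{-1})Y)$ (\cite{D84}, Theorem 1.1). Hence
$$
\nu^*(\lambda)=\int_{\mathcal O}e^{i\lambda(\pi Z)}\,\beta(Z)\,dZ
$$
with $\beta$ smooth and positive. This gives the first assertion.

Second, $\mathcal O$ is the real locus of an adjoint orbit of the compact dual group, and $\pi$ is the restriction of the moment map of the torus $\exp i\a$. By the normal form at a fixed point (\cite{D83}, \S\S2 and 5), $\pi$ is quadratic in suitable coordinates near $Y$. Computing its Hessian, we find coordinates $x_1,\dots,x_d$ centered at $Y$ in which
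$$
\lambda(\pi Z)=\lambda(Y)-\sum_k\langle\lambda,\gamma_k\rangle\,x_k^2 .
$$
Here $\gamma_k$ runs, with multiplicities, through the roots that are positive on $Y$.

Let $\Gamma'$ be a closed cone contained in $\Gamma\cup\{0\}$, and let $\lambda=\xi-i\eta$ with $\eta\in\Gamma'$ nonzero. Every element of $\Gamma$ attains its maximum on $\conv(WY)$ only at $Y$, and $\pi Z=Y$ only for $Z=Y$. So the part of the integral away from $Y$ is $O(e^{\eta(Y)-c|\eta|})$.

Near $Y$, the numbers $a_k=i\langle\lambda,\gamma_k\rangle$ satisfy $\Re a_k\ge c|\eta|$. For $\chi\in\mathcal D(\rr^d)$, Parseval's formula gives
$$
\int\chi(x)\,e^{-\sum a_kx_k^2}\,dx=\prod_k\Big(\frac{\pi}{a_k}\Big)^{1/2}\Big(\chi(0)+O(|\eta|^{-1})\Big),
$$
uniformly in $\xi$. Consequently there is a constant $C$, depending on $\Gamma'$, such that
\begin{equation}\label{E:hyp}
|\nu^*(\xi-i\eta)|\ge(2+|\lambda|)^{-C}e^{\eta(Y)}\qquad\text{if }\eta\in\Gamma',\ |\eta|\ge C\log(2+|\xi|).
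\end{equation}

The rest is the usual construction for hyperbolic convolution operators (\cite{Ho2}, \S16.7). For $\eta_0\in\Gamma$, large $\sigma$, and $t\ge0$, put
$$
T(\phi)=(2\pi)^{-\ell}\int\frac{\phi^*(-\lambda)}{\nu^*(\lambda)}\,d\lambda,\qquad
\lambda=\xi-i\big(t+\sigma\log(2+|\xi|^2)\big)\eta_0,
$$
where $\phi\in\mathcal D(\a)$ and $\xi$ runs over $\a^*$. By \eqref{E:hyp} this is a distribution. By Stokes' Theorem and the convexity of $\Gamma$, it does not depend on $\eta_0$, $\sigma$ or $t$, and $T*\nu=\delta_0$. If $\eta_0(x)<\eta_0(Y)$ on $\supp\phi$, then letting $t\to\infty$ shows that $T(\phi)=0$. Hence $\supp T\subset Y+\Gamma^*$.
\end{proof}

We now filter $\E(\a)$ by supports. The argument is modeled on Kouchnirenko's use of Newton polyhedra \cite{Kou} and on the cellular resolutions of \cite{BS}.

Choose a strictly dominant $\varrho\in\a^*$ such that the positive numbers $d_j=\varrho(Y_j)$ are integers. Let $\Pi=\conv(W\varrho)$ and $h_\Pi(x)=\max_{\eta\in\Pi}\eta(x)$. For $R\in\rr$ and each nonempty face $\sigma$ of $\Pi$, including $\Pi$ itself, put
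\begin{align*}
\mathcal F(R)&=\{u\in\E(\a):h_\Pi(x)>R\text{ for all }x\in\supp u\},\\
\mathcal F_\sigma(R)&=\{u\in\E(\a):\eta(x)>R\text{ for all }x\in\supp u\text{ and }\eta\in\sigma\}.
\end{align*}
By Lemma \ref{L:hyp}, $z_j$ maps $\mathcal F(R)$ into $\mathcal F(R-d_j)$, and likewise for $\mathcal F_\sigma$. So we have the Koszul complex $\mathcal K(\mathcal F,R)$ of $z_1,\dots,z_\ell$, whose term of degree $k$ is
$$
\bigoplus_{j_1<\dots<j_k}\mathcal F(R-d_{j_1}-\dots-d_{j_k}),\qquad0\le k\le\ell .
$$
The complexes $\mathcal K(\mathcal F_\sigma,R)$ are defined in the same way.

\begin{lemma}\label{L:koszul}
$H^k(\mathcal K(\mathcal F,R))=0$ for all $k\ge1$ and all $R\in\rr$.
\end{lemma}

\begin{proof}
Let $\sigma\ne\Pi$. Then $\sigma$ lies in a facet $\{\eta\in\Pi:\eta(wY_j)=d_j\}$, and this facet is contained in the open cone $w\Gamma_j$. On the support of $wT_j$, each $\eta\in\sigma$ is at least $d_j$ and tends to $+\infty$ at infinity. So convolution by $wT_j$ is defined on $\mathcal F_\sigma(R)$ and maps it into $\mathcal F_\sigma(R+d_j)$. Since $\nu_j$ is $W$-invariant, it is inverse to $z_j$. Hence $\mathcal K(\mathcal F_\sigma,R)$ has no cohomology at all.

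Put $\mathcal C_k(R)=\bigoplus_{\dim\sigma=k}\mathcal F_\sigma(R)$. The cellular boundary maps of $\Pi$ and the sum over the vertices give a complex
\begin{equation}\label{E:cell}
0\to\mathcal C_\ell(R)\to\dots\to\mathcal C_0(R)\to\mathcal F(R)\to0,
\end{equation}
whose maps commute with the $z_j$. We claim that it is exact.

For $x\in\a$, let $\Pi_x$ be the union of the faces contained in $\{\eta:\eta(x)>R\}$. It is nonempty exactly when $h_\Pi(x)>R$, and it is then contractible. To see this, increase $R$ slightly so that $\Pi_x$ is unchanged and no vertex satisfies $\eta(x)=R$. The convex set $\Pi\cap\{\eta(x)\ge R\}$ then retracts onto $\Pi_x$: in order of decreasing dimension, project radially in each face cut by the hyperplane, from a relative interior point with $\eta(x)<R$.

Let $c$ be a cycle in \eqref{E:cell}. Each $x\in\supp c$ has a neighborhood $U$ on which $c$ involves only faces of $\Pi_x$, and such that $\Pi_x\subset\Pi_{x'}$ for $x'\in U$. For $\chi\in\mathcal D(U)$, the product $\chi c$ is a reduced cycle of $\Pi_x$ with coefficients in $\mathcal D(U)$. It is therefore a boundary with such coefficients. A locally finite partition of unity proves the claim.

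The $\ell$ terms $\mathcal C_0,\dots,\mathcal C_{\ell-1}$ have exact Koszul complexes. So \eqref{E:cell} gives
$$
H^k(\mathcal K(\mathcal F,R))\cong H^{k+\ell}(\mathcal K(\mathcal C_\ell,R)).
$$
The right side vanishes for $k\ge1$, since a Koszul complex has no terms of degree greater than $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:mean}]
Put $\mathcal I^n=\mathcal F(n-1)$ for $n\in\mathbb Z$. Then $\mathcal I^n=\E(\a)$ for $n\le0$, and $\bigcap_n\mathcal I^n=0$. Any series $\sum_nu_n$ with $u_n\in\mathcal I^n$ is locally finite. Give $z_j$ the degree $d_j$, and let
$$
\mathcal G=\bigoplus_{n\ge0}\mathcal I^n/\mathcal I^{n+1}.
$$
This is an $\mathcal R$-module on which $z_j$ lowers degrees by $d_j$. So each of its elements is killed by a power of $\mathfrak m=(z_1,\dots,z_\ell)$.

By Lemma \ref{L:koszul} and the long exact sequence, the first Koszul cohomology group of $\mathcal G$ vanishes. That is, $\operatorname{Ext}^1_{\mathcal R}(\mathcal R/\mathfrak m,\mathcal G)=0$. It follows that $\mathcal G$ is injective. Indeed, each element of its injective hull $\widehat{\mathcal G}$ is also killed by a power of $\mathfrak m$, by the Artin-Rees Lemma. The part of $\widehat{\mathcal G}/\mathcal G$ killed by $\mathfrak m$ is isomorphic to the Ext group above, so $\widehat{\mathcal G}=\mathcal G$.

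We now verify Baer's criterion for $\E(\a)$. Let $\mathfrak b\subset\mathcal R$ be an ideal, and let $\phi\colon\mathfrak b\to\E(\a)$ be $\mathcal R$-linear. Say that $\phi$ has order $n$ if $\phi(a)\in\mathcal I^{n-k}$ whenever $a\in\mathfrak b$ has degree at most $k$. Every $\phi$ has order $0$.

A map $\phi$ of order $n$ induces a homogeneous $\mathcal R$-linear map from the ideal of leading forms of $\mathfrak b$ to $\mathcal G$. Since $\mathcal G$ is injective, this map is multiplication by the class of some $u_n\in\mathcal I^n$. Then $a\mapsto\phi(a)-au_n$ has order $n+1$. Continuing in this way, we obtain $u=\sum_nu_n$ with $\phi(a)=au$ for all $a\in\mathfrak b$. Thus $\E(\a)$ is an injective $\mathcal R$-module.

Let $Q$ be a $t\times s$ matrix whose rows generate the module of rows annihilating $P$. By injectivity, the sequence
$$
\E(\a)^r\xrightarrow{\ P\ }\E(\a)^s\xrightarrow{\ Q\ }\E(\a)^t
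$$
is exact. Its kernels are the Abel transforms of the kernels of $P(M_1,\dots,M_\ell)$ and $Q(M_1,\dots,M_\ell)$. By Theorem \ref{T:main}, the corresponding sequence on $X$ is exact.
\end{proof}

\begin{remark}
Our results concern smooth functions with values in trivial bundles. We have not proved the analogue of Theorem \ref{T:main} for $\mathcal D'(X)$, or for convolution operators between general homogeneous vector bundles. Theorem \ref{T:main} also leaves open the purely Euclidean problem of replacing condition (c), for an arbitrary matrix, by a pointwise condition like slow decrease.
\end{remark}

\begin{thebibliography}{GKKS}

\bibitem[BS]{BS} D. Bayer and B. Sturmfels, \emph{Cellular resolutions of monomial modules}, J. Reine Angew. Math. 502 (1998).

\bibitem[BT]{BT} C. A. Berenstein and B. A. Taylor, \emph{Interpolation problems in $\cc^n$ with applications to harmonic analysis}, J. Analyse Math. 38 (1980).

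\bibitem[CGK]{CGK} J. Christensen, F. Gonzalez and T. Kakehi, \emph{Surjectivity of mean value operators on noncompact symmetric spaces}, J. Funct. Anal. 272 (2017).

\bibitem[D83]{D83} J. J. Duistermaat, \emph{Convexity and tightness for restrictions of Hamiltonian functions to fixed point sets of an antisymplectic involution}, Trans. Amer. Math. Soc. 275 (1983).

\bibitem[D84]{D84} J. J. Duistermaat, \emph{On the similarity between the Iwasawa projection and the diagonal part}, M\'em. Soc. Math. France 15 (1984).

\bibitem[Eh]{Eh} L. Ehrenpreis, \emph{Solution of some problems of division IV}, Amer. J. Math. 82 (1960).

\bibitem[GKKS]{GKKS} H. Gimperlein, B. Kr\"otz, J. J. Kuit and H. Schlichtkrull, \emph{A Paley-Wiener theorem for Harish-Chandra modules}, arXiv:2010.04464.

\bibitem[GWK]{GWK} F. Gonzalez, J. Wang and T. Kakehi, \emph{Surjectivity of convolution operators on noncompact symmetric spaces}, arXiv:2005.04113.

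\bibitem[Gu]{Gu} D. I. Gurevich, \emph{Counterexamples to a problem of L. Schwartz}, Funct. Anal. Appl. 9 (1975).

\bibitem[He73]{He73} S. Helgason, \emph{The surjectivity of invariant differential operators on symmetric spaces I}, Ann. of Math. 98 (1973).

\bibitem[He08]{GASS} S. Helgason, \emph{Geometric Analysis on Symmetric Spaces}, 2nd ed., Amer. Math. Soc., 2008.

\bibitem[H\"o83]{Ho2} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators II}, Springer, 1983.

\bibitem[H\"o90]{HoSCV} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem[Ko]{Ko} B. Kostant, \emph{On the existence and irreducibility of certain series of representations}, in: Lie Groups and Their Representations, Halsted, 1975.

\bibitem[Kou]{Kou} A. G. Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. 32 (1976).

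\bibitem[Oh]{Oh} T. Ohsawa, \emph{On the extension of $L^2$ holomorphic functions II}, Publ. Res. Inst. Math. Sci. 24 (1988).

\bibitem[OP]{OP} M. Olbrich and G. Palmirotta, \emph{Solvability of invariant systems of differential equations on $\mathbb H^2$ and beyond}, arXiv:2206.01835.

\bibitem[OSW]{OSW} T. Oshima, Y. Saburi and M. Wakayama, \emph{A note on Ehrenpreis' fundamental principle on a symmetric space}, in: Algebraic Analysis, Vol. II, Academic Press, 1988.

\bibitem[Sch]{Sch} H. H. Schaefer, \emph{Topological Vector Spaces}, Springer, 1971.

\bibitem[Sk]{Sk} H. Skoda, \emph{Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids}, Ann. Sci. \'Ecole Norm. Sup. 5 (1972).

\bibitem[St]{St} D. C. Struppa, \emph{The fundamental principle for systems of convolution equations}, Mem. Amer. Math. Soc. 273 (1983).

\end{thebibliography}

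\end{document}
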